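# A short proof of effective equidistribution in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lindenstrauss, Mohammadi, Wang and Yang on polynomial equidistribution of expanding unipotent segments in arithmetic quotients of quasi-split groups of absolute rank two. Earlier proofs use decoupling for the moment curve or Bourgain's discretized projection theorem. We replace these by a Wronskian, Taylor's formula and Kaufman's averaging argument in the plane. We also simplify the closing lemma, the avoidance estimate and the passage from the Lie algebra to the quotient. As a by-product, a logarithm disappears from the statement.

## 1. Introduction

### 1.1 The theorem

Let $G$ be the identity component of the real points of an algebraic group isogenous to one of
$$\mathrm{SL}_2(\mathbb C),\quad \mathrm{SL}_2(\mathbb R)\times \mathrm{SL}_2(\mathbb R),\quad \mathrm{SL}_3(\mathbb R),\quad \mathrm{SU}(2,1),\quad \mathrm{Sp}_4(\mathbb R),\quad \mathbf G_2(\mathbb R).$$
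Let $H$ be the image of a principal $\mathrm{SL}_2(\mathbb R)$. Then $\mathfrak g=\mathfrak h\oplus\mathfrak r$, where $\mathfrak r$ is an irreducible $H$-module of dimension $n=2m+1$, with $m=1,1,2,2,3,5$ respectively. Let $a_t,u_r,u_r^-\in H$ be the images of
$$\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad \begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\r&1\end{pmatrix}.$$

Let $\Gamma<G$ be an arithmetic lattice, and let $m_X$ be the Haar probability measure on $X=G/\Gamma$. Distances and volumes come from a right-invariant Riemannian metric on $G$. An $H$-orbit is *periodic* if it has finite volume. Put
$$\|g\|=\max\|\mathrm{Ad}\,g^{\pm1}\|,\qquad \mathrm{ht}(x)=\min\{\|g\|:x=g\Gamma\}.$$

**Theorem A.** *There are $A,\kappa,R_0>0$ and a Sobolev norm $\mathcal S$, depending only on $X$, with the following property. If $x_0\in X$, $R\ge\max(R_0,\mathrm{ht}(x_0))$ and $T\ge R^A$, then at least one of the following holds.*

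1. *For every $\varphi\in C_c^\infty(X)$,*
$$\Big|\int_0^1\varphi(a_{\log T}u_rx_0)\,dr-\int\varphi\,dm_X\Big|\le \mathcal S(\varphi)R^{-\kappa}.$$
2. *There is $x\in X$ with $Hx$ periodic, $\mathrm{vol}(Hx)\le R$ and $d(x,x_0)\le R^mT^{-m}$.*

This implies the main theorem of [LMWY], Theorem 1.1, where the bound in (2) is $R^A(\log T)^AT^{-m}$. We do not revisit the deductions made there for long unipotent orbits and quadratic forms.

### 1.2 Previous proofs

The first two groups were treated by Lindenstrauss, Mohammadi and Wang [LMW], following [LM]. All six were treated in [LMWY]. That proof rests on the restricted projection theorem of Gan, Guo and Wang [GGW], and so on Bourgain–Demeter–Guth decoupling. It also uses Margulis functions and the decomposition of measures from [LMW, §§6–8].

Lin [Lin] treats many more pairs $(G,H)$, with $T^{-1/A}$ in (2). He uses Bourgain's discretized projection theorem, Brascamp–Lieb estimates, the closing lemma of [LMMSW], and the framework of [LMWY]. Bourgain-type projection theorems also drive the work of Bénard and He on random walks [BH1, BH2] and the announcement [LMY].

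### 1.3 What is new

We keep the three phases of [LMW], which have antecedents in [BFLM]: obtain a positive dimension transverse to $H$, raise it to nearly $n$, and apply the spectral gap. There are three simplifications.

**An elementary dimension increment (§3).** This is the main point. View $\mathfrak r$ as a space of polynomials, with coordinates $p(r),p'(r),\dots,p^{(n-1)}(r)$. A Wronskian argument shows that a measure of dimension $\alpha$ has dimension at least $k\alpha/n$ in the first $k$ coordinates. On a short parameter interval,
$$p(r)\approx p(r')+(r-r')p'(r')$$
is a family of *planar* projections of the first two coordinates. Kaufman's argument [Ka] then gives the first coordinate dimension $\min(1,2\alpha/n)>\alpha/n$ on half of the scales. This gain is smaller than the one from [GGW], but any gain suffices. No Fourier analysis or additive combinatorics is used in this step.

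**No decomposition into local pieces (§4).** We lift measures to $G$ and average over all charts. The iteration then involves no partitions, boundary effects or injectivity radii.

**No Margulis functions (§5).** Counting integer vectors bounds the number of sheets of the orbit produced by the closing lemma. This one bound gives both the volume estimate and the avoidance estimate, the latter without a logarithm.

Several ideas are borrowed. Combining proportional bounds for all projections with a gain for one of them, through submodularity, is the strategy of [BH1, BH2] and [Lin]. Lemma 3.2 is a version of their subcritical estimate, with a short proof special to $\mathrm{SL}_2$. The avoidance argument is a form of Dani–Margulis linearization [DM]. Łojasiewicz-type inequalities appear in the closing lemmas of [EMV, LM, LMMSW]. The last step follows Venkatesh [V], as in [LMW].

The outside results we use are stated in §2.3. We use no lemma from [LMWY] or from the other proofs above.

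## 2. Preliminaries

Constants, including those in $\ll$ and $O(\cdot)$, depend only on $X$ and on the exponent $\alpha$ when it is present. "Bounded" means bounded by such a constant. We write $|\mu|$ for the mass of a measure, $\mu\wedge\mu'$ for the minimum of two measures, and $X_L=\{\mathrm{ht}\le L\}$.

### 2.1 Arithmetic and linear models

We may replace $\Gamma$ by a conjugate or by a subgroup of finite index. This changes heights by a bounded factor, which will be harmless.

By arithmeticity, we may thus assume the following. There is a semisimple Lie algebra $\tilde{\mathfrak g}=\mathfrak g\oplus\mathfrak k$, with $\mathfrak k$ compact, and a lattice $\Lambda$ spanning a $\mathbb Q$-form of it. There is also a homomorphism $\gamma\mapsto k_\gamma\in\mathrm{Aut}(\mathfrak k)$ such that $\tilde\gamma=\mathrm{Ad}\,\gamma\oplus k_\gamma$ preserves $\Lambda$ for every $\gamma\in\Gamma$.

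We let $G$ act by $\mathrm{Ad}$ on $\mathfrak g$ and trivially on $\mathfrak k$, and hence on exterior powers of $\tilde{\mathfrak g}$. Counting integer matrices gives, for bounded $Z\subset G$,
$$\#(Z\cap g\Gamma g^{-1})\ll\|g\|^{O(1)}.\tag{2.1}$$

The ideals $\mathfrak g,\mathfrak k$ are defined over the field $\mathbb F$ of real algebraic numbers. The $\mathbb F$-points are dense in the real variety of $\mathfrak{sl}_2$-triples of $\mathfrak g$, and nearby triples are conjugate by Whitehead's lemma. After conjugating $\Gamma$ and $\Lambda$, we may therefore fix a nonzero $v_H\in\wedge^3\mathfrak h$ defined over $\mathbb F$.

The group $H$ fixes $v_H$. The infinitesimal action $w\mapsto w\cdot v_H$ is injective on $\mathfrak r$, since $w\cdot v_H=0$ forces $[w,\mathfrak h]\subset\mathfrak h\cap\mathfrak r=0$.

Identify $\mathfrak r$ with the real polynomials of degree at most $2m$, so that
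$$(u_rp)(x)=p(x+r),\qquad (a_tp)(x)=e^{mt}p(e^{-t}x).$$
Put $\|p\|^2=\sum_i|p^{(i)}(0)|^2$, and let $B_\rho$ be the closed $\rho$-ball in $\mathfrak r$. Then
$$\|a_tu_rp\|^2=\sum_{i=0}^{2m}e^{2(m-i)t}|p^{(i)}(r)|^2.\tag{2.2}$$
Extend this norm to a Euclidean norm on $\tilde{\mathfrak g}$ invariant under $\mathrm{Aut}(\mathfrak k)$.

### 2.2 Tubes and averages

Fix a small $\varepsilon_0>0$. In particular, $w\mapsto\exp(w)v_H$ is injective on $B_{\varepsilon_0}$. For $\delta\le\varepsilon_0$ put
$$\Omega=\{u_ra_tu_s^-:|r|,|t|,|s|\le\varepsilon_0\},\qquad \mathsf T_\delta=\exp(B_\delta)\,\Omega .$$
The tube $\mathsf T_\delta$ has Haar measure $\asymp\delta^n$.

Call $Z\subset G$ *$\delta$-thin* if it lies within $O(\delta)$ of a bounded subset of $H$. Products and inverses of $\delta$-thin sets are $\delta$-thin. Moreover,
$$\text{a $\delta$-thin set is covered by $O(1)$ right translates of }\mathsf T_\delta.\tag{2.3}$$
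To see this, take a smaller tube $\mathsf T'$ of measure $\asymp\delta^n$ with $\mathsf T'^{-1}\mathsf T'\subset\mathsf T_\delta$. A maximal disjoint family $\mathsf T'z_i$ with $z_i\in Z$ has $O(1)$ members, by volume, and the sets $\mathsf T_\delta z_i$ cover $Z$.

For $r\in[0,1]$ and $h\in\Omega$, Gaussian elimination gives
$$u_rh=b\,u_\theta,\qquad d(b,e)+|\theta-r|+|\partial_r\theta-1|\ll d(h,e),\tag{2.4}$$
with $b\in H$ lower triangular. The bound for $b$ also holds for $a_\ell ba_{-\ell}$ when $\ell\ge0$. As $\varepsilon_0$ is small, $\theta\in[-1,2]$ and $\partial_r\theta\ge1/2$.

For a measure $\mu$ on $X$ put $P_t\mu=\int_0^1(a_tu_r)_*\mu\,dr$. Write $\mu_{t,x}$ for $P_t$ applied to the point mass at $x$. Since $a_\ell u_ra_tu_{r'}=a_{t+\ell}u_{r'+e^{-t}r}$,
$$\|P_\ell\mu_{t,x}-\mu_{t+\ell,x}\|_{\rm TV}\le2e^{-t}.\tag{2.5}$$

### 2.3 Quoted results

**(Q1) Remez's inequality.** Let $p\neq0$ be a vector-valued polynomial of degree at most $d$, and let $\mathcal I$ be an interval. Then $\|p\|\le\eta\sup_{\mathcal I}\|p\|$ on a proportion $O_d(\eta^{1/d})$ of $\mathcal I$.

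**(Q2) Non-divergence** [KM2, Theorem 5.2]. Let $\phi:\mathbb R\to \mathrm{GL}(\tilde{\mathfrak g})$ be polynomial of bounded degree. Suppose $\sup_{[0,1]}\|\phi(r)v\|\gg1$ for all $k$ and all nonzero $v\in\wedge^k\Lambda$. Then the shortest nonzero vector of $\phi(r)\Lambda$ has length at least $\eta$, except for a set of $r\in[0,1]$ of measure $O(\eta^c)$.

**(Q3) Reduction theory** (see [LMMS, Lemma 2.8]). If all nonzero vectors of $g\Lambda$ have length at least $\eta\in(0,1)$, then $\mathrm{ht}(g\Gamma)\ll\eta^{-O(1)}$.

**(Q4) Kempf's theorem** [Ke]. Consider a real representation of a connected semisimple algebraic group. Its *null cone* is the common zero set of the homogeneous invariant polynomials of positive degree. The stabilizer of a nonzero real vector in the null cone lies in a proper parabolic subgroup defined over $\mathbb R$.

**(Q5) Spectral gap** (see [KM1, §2.4] and [KS]). There are $\kappa_0\in(0,1)$ and a Sobolev norm $\mathcal S$, dominating the supremum and Lipschitz norms, such that
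$$|\langle u_s\varphi,\varphi\rangle|\ll(1+|s|)^{-\kappa_0}\mathcal S(\varphi)^2$$
for all $\varphi\in C_c^\infty(X)+\mathbb C$ of mean zero. This includes reducible lattices, because $u_s$ is unbounded in each factor.

**(Q6) Temperedness** [CHH]. If $\Delta<H$ is discrete and amenable, then $L^2(H/\Delta)$ is weakly contained in $L^2(H)$. Hence, for $\tau\ge 0$ and $\mathrm{SO}(2)$-invariant $f_1,f_2\in L^2(H/\Delta)$,
$$|\langle a_\tau f_1,f_2\rangle|\ll(1+\tau)e^{-\tau/2}\|f_1\|_2\|f_2\|_2 .$$

**(Q7) Tarski–Seidenberg** (see [BCR]). A subset of $\mathbb R^d$ defined by a first-order formula of ordered fields with coefficients in $\mathbb F$ is a Boolean combination of polynomial inequalities over $\mathbb F$.

We record two standard consequences.

**Lemma 2.1.** *There are $C,c>0$ such that $\mu_{t,x}(X\setminus X_L)\ll L^{-c}$ whenever $t\ge C\log(2\,\mathrm{ht}\,x)$.*

*Proof.* Write $x=g\Gamma$ with $\|g\|=\mathrm{ht}\,x$. By (Q2) and (Q3), it suffices to show that $\sup_{[0,1]}\|a_tu_rv\|\gg1$ for nonzero $v\in g\wedge^k\Lambda$.

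Write $v=v_0+v_1$, with $v_0$ fixed by $H$ and $v_1$ in the sum of the nontrivial irreducible submodules. The polynomial model of these submodules shows that the supremum is $\gg\|v_0\|+e^{t/2}\|v_1\|$. So we may assume that $\|v\|$ is smaller than a given constant.

The invariants of $\mathrm{Aut}(\tilde{\mathfrak g})^\circ$ are generated by finitely many homogeneous polynomials with integer coefficients. These take integer values at $v$, so they vanish at $v$, and $v$ lies in the null cone.

This closed cone contains no nonzero $H$-fixed vector. Otherwise, by (Q4), $\mathfrak h$ would lie in a Levi factor of a proper parabolic subalgebra of $\mathfrak g$. It would centralize the centre of that factor, whereas $\mathfrak g$ has no nonzero $H$-fixed vector.

Hence $\|v_1\|\gg\|v\|\gg\|g\|^{-O(1)}$, which suffices for large $C$. ∎

**Lemma 2.2.** *Let $\Phi$ be a positive function whose graph is definable as in (Q7). There is $C$ such that $\Phi(\mathbf x)\ge Q^{-C}$ for all $Q\ge2$ and all integer points $\mathbf x$ of its domain with $|\mathbf x|_\infty\le Q$.*

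*Proof.* The graph is described by the signs of finitely many polynomials $p_j(\mathbf x,y)$ over a number field. For each $\mathbf x$, some $p_j(\mathbf x,\cdot)$ is not identically zero and vanishes at $\Phi(\mathbf x)$. Otherwise the graph would contain a vertical segment.

Taking norms to $\mathbb Q$ shows that the nonzero coefficients of this polynomial have absolute value between $Q^{-O(1)}$ and $Q^{O(1)}$. So its nonzero roots have absolute value at least $Q^{-O(1)}$. ∎

## 3. The dimension increment in $\mathfrak r$

For $0<\alpha<n$ put
$$\omega=\omega(\alpha)=\frac{\min(\alpha,n-\alpha)}{4n}.$$

**Theorem B.** *Let $\ell\ge2$ be an even integer and $\delta>0$. Let $\nu$ be a finite measure on $\mathfrak r$ with*
$$\nu(w+B_\rho)\le M\rho^\alpha\qquad\text{for all }w\in\mathfrak r,\quad \delta e^{-m\ell}\le\rho\le\delta e^{m\ell}.$$
*Then*
$$\nu\{w':\|a_\ell u_r(w'-w)\|\le\delta\}\le M\delta^\alpha e^{-\omega\ell}$$
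*for all $(r,w)\in[-1,2]\times\mathfrak r$ outside a set of $\mathrm{Leb}\times\nu$-measure $O(e^{-c\ell}|\nu|)$, where $c=c(\alpha,n)>0$.*

By scaling, we assume that $\delta=1$ and $|\nu|=1$. Let $w$ be a random vector with law $\nu$, and let $r$ be uniform on $[-1,2]$ and independent of $w$. For a symmetric convex body $\mathcal A\subset\mathfrak r$, define the almost surely finite random variable
$$I(\mathcal A)=-\log\nu(w+\mathcal A).$$

For random variables $\xi,\zeta$, write $\xi\succeq\zeta$ if
$$\mathbb P(\xi<\zeta-\lambda)\le Ce^{-c\lambda}\qquad\text{for all }\lambda\ge0,$$
with $C,c>0$ depending only on $n$. Boundedly many such relations can be added or chained. By Markov's inequality, $\mathbb E\,e^{\zeta-\xi}\ll1$ implies $\xi\succeq\zeta$.

### 3.1 Submodularity

**Lemma 3.1.** *Let $\mathcal A,\mathcal B$ be symmetric convex bodies and let $\Theta\ge1$. All three may be random, provided they are jointly independent of $w$.*

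(a) *If $\mathcal A\subset\Theta\mathcal B$, then $I(\mathcal A)\succeq I(\mathcal B)-n\log\Theta$.*

(b) $I(\mathcal A)+I(\mathcal B)\succeq I(\mathcal A\cap\mathcal B)+I(\mathcal A+\mathcal B)$.

*Proof.* By conditioning, we may treat $\mathcal A,\mathcal B,\Theta$ as fixed. If $Z-Z\subset\mathcal B$, then $\nu(w+\mathcal B)\ge\nu(Z)$ for $w\in Z$, so
$$\int_Z\frac{d\nu(w)}{\nu(w+\mathcal B)}\le1.\tag{3.1}$$

(a) The body $\mathcal A$ is covered by $O(\Theta^n)$ translates of $\frac12\mathcal B$. Therefore
$$\mathbb E\,\frac{\nu(w+\mathcal A)}{\nu(w+\mathcal B)}=\int\!\!\int_{x+\mathcal A}\frac{d\nu(w)}{\nu(w+\mathcal B)}\,d\nu(x)\ll\Theta^n .$$

(b) By (a), it suffices to show that
$$\mathbb E\,\frac{\nu(w+\mathcal A)\,\nu(w+\mathcal B)}{\nu(w+2(\mathcal A\cap\mathcal B))\,\nu(w+2(\mathcal A+\mathcal B))}\le1 .$$
Write the numerator as an integral over $x\in w+\mathcal A$ and $y\in w+\mathcal B$. For such $x,y$ we have
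$$y\in x+\mathcal A+\mathcal B\subset w+2(\mathcal A+\mathcal B).$$
Integrate first in $w$, applying (3.1) to $Z=(x+\mathcal A)\cap(y+\mathcal B)$ and the body $2(\mathcal A\cap\mathcal B)$. The expectation is at most
$$\int\!\!\int_{x+\mathcal A+\mathcal B}\frac{d\nu(y)}{\nu(x+\mathcal A+\mathcal B)}\,d\nu(x)\le1.\qquad∎$$

For $\mathbf s=(s_1,\dots,s_n)$ and $s\in\mathbb R$, put
$$\Pi_r(\mathbf s)=\{p:|p^{(i-1)}(r)|\le e^{-s_i}\text{ for }1\le i\le n\},$$
$$F(\mathbf s)=I(\Pi_r(\mathbf s)),\qquad f(s)=I(B_{e^{-s}}).$$
Let $\mathbf s\vee s$ and $\mathbf s\wedge s$ be the coordinatewise maximum and minimum with $s$. The box $\Pi_r(s,\dots,s)$ is comparable to $B_{e^{-s}}$, meaning that each lies in a bounded dilate of the other. So Lemma 3.1 gives
$$F(\mathbf s)\succeq F(\mathbf s\vee s)+F(\mathbf s\wedge s)-f(s).\tag{3.2}$$

### 3.2 The proportional bound

**Lemma 3.2.** *If $s_1\ge\dots\ge s_n$, then $F(\mathbf s)\succeq\frac1n\sum_if(s_i)$.*

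*Proof.* The case of constant $\mathbf s$ is Lemma 3.1(a). If $\mathbf s$ takes at least three values, apply (3.2) with an intermediate value and induct on the number of values. So we may assume that $\mathbf s$ consists of $k$ entries $s'$ followed by $n-k$ entries $s<s'$, where $0<k<n$.

For a subspace $V\subset\mathfrak r$ put
$$S(V)=\{p:\|p\|\le e^{-s},\ \mathrm{dist}(p,V)\le e^{-s'}\},\qquad J(V)=I(S(V)).$$
Then $J(\mathfrak r)=f(s)$ and $J(0)=f(s')$. Let
$$K_r=\{p:p(r)=\dots=p^{(k-1)}(r)=0\}.$$
Since $S(K_r)$ is comparable to $\Pi_r(\mathbf s)$, we must prove
$$J(K_r)\succeq\zeta:=\tfrac kn J(0)+\tfrac{n-k}nJ(\mathfrak r).$$

*Transversality.* Let $V$ have dimension $d\ge1$, and let $W_V$ be the Wronskian of an orthonormal basis of $V$. It is a nonzero polynomial. By compactness of the Grassmannian, $\sup_{[-1,2]}|W_V|\gg1$. So by (Q1), $\Theta=1+|W_V(r)|^{-1}$ satisfies $0\succeq\log\Theta$, uniformly in $V$.

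When $W_V(r)\neq0$, the map $p\mapsto(p(r),\dots,p^{(d-1)}(r))$ is an isomorphism $V\to\mathbb R^d$ whose inverse has norm $O(\Theta)$. Hence $\dim(V\cap K_r)=\max(d-k,0)$. Setting the first $\min(d,k)$ of these coordinates to zero shows that
$$\mathrm{dist}(p,V\cap K_r)\ll\Theta\,\mathrm{dist}(p,K_r)\qquad(p\in V).$$
It follows that $S(V)\cap S(K_r)\subset O(\Theta)\,S(V\cap K_r)$. Also $S(V)+S(K_r)\subset2S(V+K_r)$. By Lemma 3.1,
$$J(V)+J(K_r)\succeq J(V\cap K_r)+J(V+K_r).\tag{3.3}$$
The constants are uniform, so $V$ may be random and independent of $(r,w)$.

*A cycle of subspaces.* Let $r_1,\dots,r_n$ be independent copies of $r$, independent of $w$. Put $V_0=\mathfrak r$ and
$$V_i=\begin{cases}V_{i-1}\cap K_{r_i}&\text{if }\dim V_{i-1}>k,\\ V_{i-1}+K_{r_i}&\text{if }\dim V_{i-1}\le k.\end{cases}$$
The following holds almost surely. In the first case, $V_{i-1}+K_{r_i}=\mathfrak r$ and the dimension drops by $k$. In the second, $V_{i-1}\cap K_{r_i}=0$ and the dimension rises by $n-k$.

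Thus $\dim V_i\in\{1,\dots,n\}$ is congruent to $-ik$ modulo $n$. So $V_n=\mathfrak r$, and the second case occurs exactly $k$ times. Add the $n$ instances of (3.3). The terms $J(V_i)$ cancel, leaving
$$\sum_{i=1}^nJ(K_{r_i})\succeq n\zeta .$$

Given $w$, the number $\zeta$ is fixed and the $J(K_{r_i})$ are independent and identically distributed. By Jensen's inequality,
$$\mathbb P\big(J(K_r)<\zeta-\lambda\big)^n\le\mathbb P\big(J(K_{r_i})<\zeta-\lambda\text{ for all }i\big)\le Ce^{-cn\lambda}.\qquad∎$$

### 3.3 Proof of Theorem B

Take $s_i=(m+1-i)\ell$, so that $\sum_is_i=0$. By (2.2), $\Pi_r(\mathbf s)$ contains $\{p:\|a_\ell u_rp\|\le1\}$. We therefore need a lower bound for $F(\mathbf s)$.

Put $s=s_2$, so that $\mathbf s\vee s=(s+\ell,s,\dots,s)$. For integers $0\le j\le\ell/2$ put
$$\mathbf s^j=(s+\ell/2+j,\ s+j,\ s,\dots,s).$$
Divide $[-1,2]$ into equal intervals of length $\asymp e^{-\ell/2}$. Let $r'$ be a fresh uniform point of the interval containing $r$. Then $r'$ is uniform on $[-1,2]$, and given $r'$, the point $r$ is uniform on the interval containing $r'$. We claim that
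$$\mathbb E\big[\nu(w+\Pi_r(\mathbf s\vee s))\,\big|\,w,r'\big]\ll\sum_{j=0}^{\ell/2}e^{j-\ell/2}\,\nu\big(w+C\,\Pi_{r'}(\mathbf s^j)\big).\tag{3.4}$$

Indeed, suppose that $e^{-s}p\in\Pi_r(\mathbf s\vee s)$ for some $r$ in this interval. Then $\|p\|\ll1$, and Taylor's formula gives
$$|p(r')+(r-r')p'(r')|\ll e^{-\ell}.\tag{3.5}$$
Choose $j$ with $e^{-j}\asymp\max(|p'(r')|,e^{-\ell/2})$. By (3.5), $|p(r')|\ll e^{-\ell/2-j}$, so $e^{-s}p\in C\,\Pi_{r'}(\mathbf s^j)$. Moreover, (3.5) holds for a proportion $O(e^{j-\ell/2})$ of the $r$ in the interval. Fubini's theorem now gives (3.4).

By (3.4) and Markov's inequality,
$$F(\mathbf s\vee s)\succeq\min_j\big[\ell/2-j+I(C\,\Pi_{r'}(\mathbf s^j))\big]-\log\ell .$$
Apply Lemmas 3.1(a) and 3.2 to each $\mathbf s^j$. The union bound over $j$ costs $O(\log\ell)$, so
$$F(\mathbf s\vee s)\succeq\min_j\Big[\frac\ell2-j+\frac{f(s+\ell/2+j)+f(s+j)+(n-2)f(s)}n\Big]-O(\log\ell).$$
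Lemma 3.2 also gives
$$F(\mathbf s\wedge s)\succeq\frac1n\Big(2f(s)+\sum_{i\ge3}f(s_i)\Big).$$

Insert both bounds into (3.2). The multiples $\frac{n-2}nf(s)$, $\frac2nf(s)$ and $-f(s)$ cancel. To the remaining $n$ terms apply the hypothesis, which says that $f(\sigma)\ge\alpha\sigma-\log M$ for $|\sigma|\le m\ell$. Their arguments sum to $2j-\ell/2$. Hence
$$F(\mathbf s)\succeq\min_{0\le j\le\ell/2}\Big[\frac\ell2-j+\frac\alpha n\Big(2j-\frac\ell2\Big)\Big]-\log M-O(\log\ell).$$
The bracket is affine in $j$, with endpoint values $\frac\ell2(1-\frac\alpha n)$ and $\frac\ell2\cdot\frac\alpha n$. Its minimum is $2\omega\ell$. So $F(\mathbf s)\ge\omega\ell-\log M$ outside an event of probability $O(e^{-c\ell})$. ∎

## 4. The dimension increment in $X$

A finite measure $\mu$ on $X$ lifts to the right-$\Gamma$-invariant measure
$$\tilde\mu(Z)=\int_X\#\{g\in Z:g\Gamma=x\}\,d\mu(x)$$
on $G$. The lift of $m_X$ is a Haar measure $m_G$. Define
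$$N_\delta(\mu)=\sup_{g\in G}\tilde\mu(\mathsf T_\delta g).$$

**Proposition 4.1.** *Let $0<\alpha<n$, let $\delta$ be small, and let $\ell$ be the largest even integer with $e^{4m\ell}\le1/\delta$. Suppose that $N_\rho(\mu)\le M\rho^\alpha$ for $\delta^{5/4}\le\rho\le\delta^{3/4}$. Then there is $\mu'\le P_\ell\mu$ with*
$$|\mu'|\ge(1-O(\delta^c))|\mu|,\qquad N_\delta(\mu')\ll M\delta^{\alpha+\omega/(4m)}.$$

*Proof.* Put $\delta_1=\delta e^{m\ell}$ and $\mathsf C=\Omega\exp(B_{\delta_1})$, so that $m_G(\mathsf C)\asymp\delta_1^n$. For $y=g\Gamma$, define a measure on $\mathsf C$ by $\mu^y(Z)=\tilde\mu(Zg)$. By Fubini's theorem,
$$\tilde\mu=\frac1{m_G(\mathsf C)}\int_G\tilde\mu|_{\mathsf Cg}\,dm_G(g).$$
Consequently $P_\ell\mu$ is the image of the measure
$$m_G(\mathsf C)^{-1}\,dr\,d\mu^y(z)\,dm_X(y)\quad\text{on }[0,1]\times\mathsf C\times X\tag{4.1}$$
under $(r,z,y)\mapsto a_\ell u_rzy$.

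Attach coordinates $(\theta,w)$ to $(r,z)$ by writing $z=h\exp(w)$ and $u_rh=bu_\theta$ as in (2.4). Let $\nu_y$ be the image of $\mu^y$ under $z\mapsto w$. The image of $dr\,d\mu^y$ under $(\theta,w)$ is at most $2\,\mathrm{Leb}\times\nu_y$.

By (2.3), $\nu_y(w+B_\rho)\ll M\rho^\alpha$ for $\delta e^{-m\ell}\le\rho\le\delta_1$. This also holds for larger $\rho$, because $\nu_y$ is supported in $B_{\delta_1}$.

*Two points in one tube.* Suppose that $a_\ell u_{r_1}z_1$ and $a_\ell u_{r_2}z_2$ lie in the same right translate of $\mathsf T_\delta$. We claim that, for a constant $C_1$,
$$|\theta_1-\theta_2|\le C_1e^{-\ell},\qquad\|a_\ell u_{\theta_1}(w_1-w_2)\|\le C_1\delta.\tag{4.2}$$

Put $v_i=a_\ell u_{\theta_1}w_i$. Then $\|v_i\|\ll\delta e^{2m\ell}\le\delta^{1/2}$. The quotient of the two points lies in $\mathsf T_\delta\mathsf T_\delta^{-1}$. Removing the bounded factors $a_\ell b_ia_{-\ell}\in H$, we find that
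$$\exp(v_1)\exp(-v_2)\,u_{e^\ell(\theta_1-\theta_2)}$$
lies in a $\delta$-thin set. In particular it is bounded, which gives the first inequality. It also moves $v_H$ by $O(\delta)$, while it sends $v_H$ to $v_H+(v_1-v_2)\cdot v_H+O(\delta)$. This gives the second.

*Definition of $\mu'$.* Call $(r,z,y)$ *good* if
$$\nu_y\{w':\|a_\ell u_\theta(w'-w)\|\le C_1\delta\}\le C'M\delta^\alpha e^{-\omega\ell},$$
where $C'$ is a large constant. Let $\mu'$ be the image of the good part of (4.1). Theorem B, applied to each $\nu_y$ at scale $C_1\delta$, shows that we lose a proportion $O(\delta^c)$ of the mass.

*The measure of a tube.* For $g_0\in G$, unfolding gives
$$\tilde\mu'(\mathsf T_\delta g_0)=\frac1{m_G(\mathsf C)}\int_G(\mathrm{Leb}\times\mu^{g\Gamma})\big\{(r,z)\text{ good}:a_\ell u_rzg\in\mathsf T_\delta g_0\big\}\,dm_G(g).$$
If the set in braces is nonempty, fix one element of it and apply (4.2) to all the others. This shows that the integrand is $\ll e^{-\ell}M\delta^\alpha e^{-\omega\ell}$.

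The integrand vanishes unless $g\in\mathsf C^{-1}u_{[-1,0]}a_{-\ell}\mathsf T_\delta g_0$. The set $a_{-\ell}\mathsf T_\delta a_\ell$ is covered by $O(e^\ell)$ translates $\mathsf T_{\delta_1}u^-_s$, and $\mathsf C^{-1}u_{[-1,0]}\mathsf T_{\delta_1}$ is $\delta_1$-thin. So these $g$ form a set of measure $\ll e^\ell m_G(\mathsf C)$.

Therefore $\tilde\mu'(\mathsf T_\delta g_0)\ll M\delta^\alpha e^{-\omega\ell}\ll M\delta^{\alpha+\omega/(4m)}$. ∎

## 5. Periodic orbits

Put $q=\dim\wedge^3\tilde{\mathfrak g}$ and $D=3q^2$. For $M\ge1$, call an $H$-orbit $Y$ *$M$-sparse* if
$$\#\{w\in B_{\varepsilon_0}:\exp(w)x\in Y\}\le M\,\mathrm{ht}(x)^D\qquad\text{for all }x\in X.$$

**Lemma 5.1.** *There is a constant $C_0$ such that every $M$-sparse orbit $Y$ has the following properties.*

(a) *$Y$ is periodic and $\mathrm{vol}(Y)\ll M$.*

(b) *If $t\ge0$ and $d(x,Y)\ge C_0e^{-mt}$, then for all $L\ge1$ and $0<\beta<\varepsilon_0$,*
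$$\mu_{t,x}\big(X_L\cap\exp(B_\beta)Y\big)\ll ML^D\beta^{1/(2m)}.$$

*Proof.* (a) By Lemma 2.1, there is a constant $L_0$ such that $\mu_{t,y}(X_{L_0})\ge\frac12$ for all $y\in X_L$, once $t$ is large in terms of $L$. Volume on $Y$ is $H$-invariant, so
$$\tfrac12\mathrm{vol}(Y\cap X_L)\le\int_Y\mu_{t,y}(X_{L_0})\,d\mathrm{vol}(y)=\mathrm{vol}(Y\cap X_{L_0}).$$
Cover the compact set $X_{L_0}$ by $O(1)$ sets $\Omega\exp(B_{\varepsilon_0})x_i$. Each meets $Y$ in $O(M)$ sheets $\Omega\exp(w)x_i$. So the right side is $O(M)$. Let $L\to\infty$.

(b) Let $E$ be the set of $r\in[0,1]$ with $a_tu_rx\in X_L\cap\exp(B_\beta)Y$. For each $w\in\mathfrak r$ with $\exp(w)x\in Y$, put $p_w(r)=a_tu_rw$. Since $Y$ is $H$-invariant, the $p_w(r)$ are exactly the vectors $v\in\mathfrak r$ with $\exp(v)a_tu_rx\in Y$. By (2.2),
$$\sup_{[0,1]}\|p_w\|\gg e^{mt}\|w\|\gg e^{mt}d(x,Y).$$
For large $C_0$, this supremum exceeds $\varepsilon_0$.

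Consider all pairs $(w,\mathcal I)$ where $\mathcal I$ is a component of $\{r\in[0,1]:\|p_w(r)\|\le\varepsilon_0\}$ that has positive length and meets $E$. Since $\mathcal I\neq[0,1]$, we have $\sup_{\mathcal I}\|p_w\|=\varepsilon_0$.

By sparseness, each point of $E$ lies in at most $ML^D$ of these intervals. It follows that each $r\in[0,1]$ lies in at most $2ML^D$ of them. Indeed, given finitely many intervals containing $r$, mark a point of $E$ in each. Those marked at or to the right of $r$ all contain the nearest such mark, and likewise on the left.

Thus $\sum|\mathcal I|\le2ML^D$. The sets $\{r\in\mathcal I:\|p_w(r)\|\le\beta\}$ cover $E$, and by (Q1) each has measure $\ll\beta^{1/(2m)}|\mathcal I|$. ∎

**Lemma 5.2 (closing lemma).** *There is a constant $C_*$ with the following property. Let $\tau\ge C_*$, $\delta\le e^{-C_*\tau}$, and $y,z\in X$ with $\mathrm{ht}(z)\le e^{\tau/C_*}$. If*
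$$\mu_{\tau,z}(\mathsf T_\delta y)>e^{-\tau/4},$$
*then there is an $e^{C_*\tau}$-sparse orbit $Y$ with $\mathsf T_\delta y\subset\exp(B_{\delta^{1/C_*}})Y$.*

*Proof.* Implied constants below do not depend on $C_*$, which is taken sufficiently large. Write $z=g\Gamma$ with $\|g\|=\mathrm{ht}(z)$, and put
$$h_r=a_\tau u_r,\qquad E=\{r\in[0,1]:h_rz\in\mathsf T_\delta y\}.$$
Fix $r_0\in E$. For each $r\in E$ there is $\gamma_r\in\Gamma$ with
$$h_r\,g\gamma_rg^{-1}h_{r_0}^{-1}\in\mathsf T_\delta\mathsf T_\delta^{-1}.\tag{5.1}$$
Hence $\|\gamma_r\|\le e^{O(\tau)}$ and $\|g\gamma_rg^{-1}v_H-v_H\|\le e^{O(\tau)}\delta$.

Let $W\subset\wedge^3\tilde{\mathfrak g}$ be the common fixed space of the $\tilde\gamma_r$. It is already the common fixed space of some $q$ of them, with repetition allowed. Call this tuple $\mathbf A_0$. By Cramer's rule, $W$ has a basis of vectors $e_i\in\wedge^3\Lambda$ with $\|e_i\|\le e^{O(\tau)}$.

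*Step 1: from approximate to exact invariance.* In this step, $|\cdot|$ denotes the maximum norm in coordinates given by $\Lambda$. For a $q$-tuple $\mathbf A=(A_i)$ of endomorphisms of $\tilde{\mathfrak g}$, define
$$\psi_{\mathbf A}(b)=\max_i|bA_ib^{-1}v_H-v_H|\qquad(b\in\mathrm{Aut}(\mathfrak g)).$$
For $Q\ge2$, consider the set of $b$ with $|b|\le Q$ that are at distance at least $1/Q$ from every zero of $\psi_{\mathbf A}$. This set is compact, since automorphisms of $\mathfrak g$ have determinant $\pm1$. Let $\Phi(\mathbf A,Q)$ be the minimum of $\psi_{\mathbf A}$ on it, or $1$ if it is empty.

The function $\Phi$ is positive and definable over $\mathbb F$. By Lemma 2.2, there is a constant $C_2$ with $\Phi(\mathbf A,Q)\ge Q^{-C_2}$ whenever $\mathbf A$ and $Q$ are integral and $|\mathbf A|\le Q$.

Take $\mathbf A=\mathbf A_0$ and $Q=\lfloor\delta^{-1/(2C_2)}\rfloor$. Since $C_*$ is large,
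$$|\mathbf A_0|,\ |\mathrm{Ad}\,g|\le Q,\qquad\psi_{\mathbf A_0}(\mathrm{Ad}\,g)<\delta^{1/2}\le Q^{-C_2}.$$
So $\psi_{\mathbf A_0}$ has a zero within $1/Q$ of $\mathrm{Ad}\,g$. This zero has the form $\mathrm{Ad}\,g_1$, where $g_1=\epsilon g$ and $d(\epsilon,e)\le e^{O(\tau)}/Q$. Thus $g_1^{-1}v_H\in W$. Also
$$d(h_r\epsilon h_r^{-1},e)\le\beta:=\delta^{1/(4C_2)}\qquad(0\le r\le1).\tag{5.2}$$

Put $Y=Hg_1\Gamma$. Since $\mathsf T_\delta y\subset\mathsf T_\delta\mathsf T_\delta^{-1}h_{r_0}z$, (5.2) gives $\mathsf T_\delta y\subset\exp(B_{O(\beta)})Y$. This is the required inclusion. It remains to show that $Y$ is sparse.

*Step 2: the stabilizer is Zariski dense.* The elements $\sigma_r=g_1\gamma_rg_1^{-1}$ fix $v_H$. By (5.1) and (5.2),
$$h_r\sigma_rh_{r_0}^{-1}=\exp(w)h,\qquad\|w\|\ll\beta,\quad h\in H\text{ bounded}.$$
This element fixes $v_H$, so $w=0$. Hence the $\sigma_r$ generate a discrete subgroup $\Delta$ of $H$, and $h_r\Delta\subset\Omega_1h_{r_0}\Delta$ for all $r\in E$, with $\Omega_1\subset H$ bounded.

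The set $S=\{u_s^-a_tu_r:|s|,|t|\le1,\ r\in E\}$ has Haar measure $\asymp|E|$ in $H$. By (2.1), its image in $H/\Delta$ has measure $\gg|E|\,\mathrm{ht}(z)^{-O(1)}$. There is a bounded, left $\mathrm{SO}(2)$-invariant set $\Omega_2\subset H$ with
$$S\subset\Omega_2,\qquad a_\tau S\Delta\subset\Omega_2h_{r_0}\Delta.$$
Let $f_1,f_2$ be the indicator functions of $\Omega_2\Delta$ and $\Omega_2h_{r_0}\Delta$ on $H/\Delta$. They have bounded $L^2$ norms, and
$$\langle a_\tau f_1,f_2\rangle\gg|E|\,\mathrm{ht}(z)^{-O(1)}\ge e^{-\tau/4-O(\tau/C_*)}.$$
By (Q6), $\Delta$ is not amenable. Proper algebraic subgroups of $\mathrm{SL}_2$ are virtually solvable, so $\Delta$ is Zariski dense in $H$.

*Step 3: counting sheets.* Let $v\in g_1W$ and $\sigma=g_1\gamma g_1^{-1}\in\Delta$. Then $\sigma v=k_\gamma^{-1}v$, so $\|\sigma v\|=\|v\|$. By Zariski density, $\|hv\|=\|v\|$ for all $h\in H$. Bounded polynomials are constant, so $u_r$ and $u_r^-$ fix $v$. Thus $H$ fixes $g_1W$ pointwise.

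Now let $x=g_2\Gamma$ with $\|g_2\|=\mathrm{ht}(x)$. For each $w\in B_{\varepsilon_0}$ with $\exp(w)x\in Y$, choose $\gamma\in\Gamma$ with $\exp(w)g_2\gamma\in Hg_1$. Then
$$\gamma v=g_2^{-1}\exp(-w)g_1v\qquad\text{for all }v\in W.$$
So the lattice vectors $\tilde\gamma e_i$ have norm at most $e^{O(\tau)}\|g_2\|^3$. There are at most $e^{O(\tau)}\|g_2\|^{3q^2}$ possibilities for the tuple $(\tilde\gamma e_i)_i$.

This tuple determines $\tilde\gamma g_1^{-1}v_H=g_2^{-1}\exp(-w)v_H$, and therefore $w$. Hence $Y$ is $e^{O(\tau)}$-sparse. ∎

## 6. Proof of Theorem A

Put $\mu_t=\mu_{t,x_0}$ and $t_0=\log(T/R)$, and suppose that (2) fails. Then
$$d(x_0,Y)\ge e^{-mt_0}\quad\text{for every periodic orbit $Y$ with }\mathrm{vol}(Y)\le R.\tag{6.1}$$
We have $\mathrm{ht}(x_0)\ll R$ and $t_0\ge(A-1)\log R$. Fix $A$ so large that Lemma 2.1 applies to $\mu_t$ for all $t\ge t_0$.

Consider the following statement.

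> **Dim($\alpha$).** There are $C,c>0$, depending only on $X$ and $\alpha$, with the following property. Whenever $R^{-1/C}\le\delta\le1/C$ and $t\ge t_0+C\log(1/\delta)$, there is $\mu'\le\mu_t$ with $|\mu'|\ge1-\delta^c$ and $N_\delta(\mu')\le C\delta^\alpha$.

Clearly Dim($\alpha$) implies Dim($\alpha'$) for $\alpha'<\alpha$.

### Step 1. Dim($\alpha$) holds for some $\alpha>0$

Choose a small constant $\varepsilon<1/C_*$, and then a large $C$. For $\delta,t$ as in the statement, put
$$\tau=\varepsilon\log(1/\delta),\qquad L=e^{\varepsilon\tau},\qquad\mu'=P_\tau(\mu_{t-\tau}|_{X_L})\wedge\mu_t|_{X_L}.$$
By Lemma 2.1 and (2.5), $|\mu'|\ge1-\delta^c$ for some $c>0$.

We claim that $\mu'(\mathsf T_\delta y)\ll e^{-\tau/4}$ for every $y\in X$. This is immediate if $\mu_{\tau,z}(\mathsf T_\delta y)\le e^{-\tau/4}$ for all $z\in X_L$.

Otherwise, Lemma 5.2 gives an $e^{C_*\tau}$-sparse orbit $Y$ with $\mathsf T_\delta y\subset\exp(B_{\delta^{1/C_*}})Y$. By Lemma 5.1(a), $\mathrm{vol}(Y)\ll1/\delta$, so $\mathrm{vol}(Y)\le R$. By (6.1), $d(x_0,Y)\ge e^{-mt_0}\ge C_0e^{-mt}$. Lemma 5.1(b) now gives
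$$\mu'(\mathsf T_\delta y)\ll e^{C_*\tau}L^D\delta^{1/(2mC_*)}\le e^{-\tau/4},$$
provided $\varepsilon$ is small. This proves the claim.

By (2.1), a point of $X_L$ has at most $O(L^{O(1)})$ lifts in any $\mathsf T_\delta g$. So for small $\varepsilon$,
$$N_\delta(\mu')\ll L^{O(1)}e^{-\tau/4}\le\delta^{\varepsilon/5}.$$

### Step 2. Dim($\alpha$) holds for every $\alpha<n$

Assume Dim($\alpha$), where $0<\alpha<n$. We prove Dim($\alpha+\omega(\alpha)/(4m)$), with a sufficiently large new constant $C$.

Given $\delta$ and $t$, let $\ell$ be as in Proposition 4.1. Apply Dim($\alpha$) to $\mu_{t-\ell}$ at each of the $O(\log(1/\delta))$ dyadic scales in $[\delta^{5/4},2\delta^{3/4}]$. Let $\mu$ be the minimum of the resulting measures. Then, for some $c>0$,
$$|\mu|\ge1-\delta^c,\qquad N_\rho(\mu)\ll\rho^\alpha\quad(\delta^{5/4}\le\rho\le\delta^{3/4}).$$
Proposition 4.1 gives $\mu'\le P_\ell\mu\le P_\ell\mu_{t-\ell}$. By (2.5), the measure $\mu'\wedge\mu_t$ has the required properties.

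The iterates of $\alpha\mapsto\alpha+\min(\alpha,n-\alpha)/(16mn)$ tend to $n$ from any starting point in $(0,n)$. Together with Step 1, this gives Dim($\alpha$) for all $\alpha<n$.

### Step 3. Equidistribution

Put $\eta=\kappa_0/(20m)$, and let $C,c$ be the constants of Dim($n-\eta$). Put
$$\delta=R^{-1/(C+1)},\qquad e^{m\ell}=\delta^{-1/2},\qquad t=\log T-\ell .$$
Then $t\ge t_0+C\log(1/\delta)$, and $\delta\le1/C$ if $R_0$ is large. Let $\mu'\le\mu_t$ be given by Dim($n-\eta$).

Subtracting a constant, we may assume that $\varphi$ has mean zero. Put $\psi(x)=\int_0^1\varphi(a_\ell u_rx)\,dr$. By (2.5),
$$\int\varphi\,d\mu_{\log T}=\int\psi\,d\mu'+O\big((\delta^c+\delta)\mathcal S(\varphi)\big).\tag{6.2}$$
By (Q5),
$$\|\psi\|_2^2=\int_0^1\!\!\int_0^1\langle u_{e^\ell(r-r')}\varphi,\varphi\rangle\,dr\,dr'\ll e^{-\kappa_0\ell}\mathcal S(\varphi)^2=\delta^{10\eta}\mathcal S(\varphi)^2 .$$

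Let
$$Z=\{\exp(w)h:\ w\in B_\delta,\ h\in\Omega,\ d(h,e)\le\delta^\eta\}\subset\mathsf T_\delta.$$
Then $m_G(Z)\asymp\delta^{n+3\eta}$. By (2.2) and (2.4), for all $z\in Z$ and $x\in X$,
$$|\psi(zx)-\psi(x)|\ll(e^{m\ell}\delta+\delta^\eta)\mathcal S(\varphi)\ll\delta^\eta\mathcal S(\varphi).$$
At this cost, we may replace $\mu'$ by the average of $(z^{-1})_*\mu'$ over $z\in Z$. The density of this average with respect to $m_X$ at $g\Gamma$ is
$$\frac{\tilde\mu'(Zg)}{m_G(Z)}\ll\frac{\delta^{n-\eta}}{\delta^{n+3\eta}}=\delta^{-4\eta}.$$
Therefore
$$\Big|\int\psi\,d\mu'\Big|\ll\delta^\eta\mathcal S(\varphi)+\delta^{-4\eta}\|\psi\|_2\ll\delta^\eta\mathcal S(\varphi).$$

Since $\delta$ is a fixed negative power of $R$, this and (6.2) give (1). The implied constant is absorbed by decreasing $\kappa$ and increasing $R_0$. ∎
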